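\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ag}{A_g^+}
\newcommand{\bu}{B_u^-}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf The Rydberg Series of Excitons in Poly(p-phenylene vinylene) at Arbitrary Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The excitons of poly({\em para}-phenylene vinylene) are studied in the many-electron Pariser-Parr-Pople model, with its $1/r$ interaction and with no expansion in the coupling. Two properties are assumed: the chain has a gap, and its band edge is an isolated quasi-particle state. It is proved that the infinite polymer then has infinitely many $^1\bu$ and infinitely many $^1\ag$ levels below the charge gap, and likewise for the triplets. In each sector the $n$th binding energy is at least $\cR/(n+\nu)^2$. Here $\nu$ is a constant, and $\cR$ is the Rydberg energy formed from the exact band mass and the bare Coulomb constant. In general $\cR$ cannot be increased. The proof rests on a derivation of the Wannier equation with a remainder of order $r^{-2+\epsilon}$. The two assumptions are not proved for the physical parameters, and $\nu$ is not evaluated.
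\end{abstract}

\section{Introduction}

Poly(para-phenylene vinylene) (PPV) has been the prototype light emitting polymer since 1990 \cite{burroughes}. Its optical properties are governed by the states below the band threshold. These are labelled by their spin, their parity under inversion ($A_g$ or $B_u$) and their sign under the particle-hole transformation. From the $1^1\ag$ ground state, one photon reaches the $^1\bu$ sector and two photons reach the $^1\ag$ sector. To interpret either spectrum one needs to know how many bound states these sectors contain, and how they approach the threshold.

Lavrentiev et al.\ \cite{lavrentiev} applied the density matrix renormalisation group (DMRG) to oligomers in a two-state molecular orbital model with nearest neighbour repulsion. They extrapolated the $1^1\bu$ state to 2.60 eV, the $2^1\ag$ state to 2.94 eV and the threshold to ca.\ 3.2 eV. They concluded that PPV has excitons of both symmetries, whereas the same model gave no $^1\ag$ exciton in poly(para-phenylene) (PPP). Rohlfing and Louie \cite{rohlfing} obtained 2.4, 2.8 and 3.3 eV for these energies from the Bethe-Salpeter equation. Bursill and Barford \cite{bursill} solved the Pariser-Parr-Pople (P-P-P) model by DMRG for up to 28 rings, and assigned the two states to the first two Mott-Wannier families.

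The expectation that these families begin a hydrogenic series \cite{loudon} comes from two-body theories. Abe, Yu and Su \cite{abe} treated a single particle-hole pair in a chain with long range interactions. Barford, Bursill and Smith \cite{bbs} derived effective-particle models in the weak and strong coupling limits, and used them to interpret the intermediate regime in which real polymers lie. The closest work to the present one is that of Sham and Rice \cite{sham}. They obtained the effective mass equation from the Bethe-Salpeter equation of a fully interacting insulator, in the limit of small binding energy. Their derivation is formal, and gives no bound on the error.

Rigorous results on gaps \cite{delvecchio} and on quasi-particles \cite{yarotsky,haegeman,bdn} are available for short range interactions. The locality estimates used for quasi-particles extend to summable power laws \cite{hk,foss,matsuta,else}, but $1/r$ is not summable. We know of no published proof that a correlated polymer has an infinite series of excitons.

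In this paper we give such a proof, at any coupling for which the chain is a semiconductor with a quasi-particle band edge. The model and the result are stated in \S 2. In \S 3 we show that a distant electron and hole obey the Wannier equation, with a controlled remainder. In \S 4 this is turned into a variational bound on the singlet and triplet spectra, in the spirit of Zhislin's theorem for atoms \cite{zhislin}. The scope of the result is discussed in \S 5.

\section{The Model}

We take a ring of $L$ cells of unit length, and set $\hbar=1$. The $N$ orbitals, a fixed number per cell, are numbered consecutively. Distances are measured around the ring, and $\av r=1+|r|$. Constants are independent of $L$. A {\em local} operator at cell $x$ is a polynomial, with bounded coefficients, in the fermion operators within a bounded distance of $x$. Charge means the change in electron number.

The Hamiltonian is
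\begin{equation}
H=\sum_x h_x+\frac12\sum_{ij}V_{ij}\rho_i\rho_j,\qquad \rho_i=n_i-1 .
\label{model}
\end{equation}
The $h_x$ are translates of any Hermitian, charge conserving operator on cells $x$ and $x+1$. They contain the hybridisation and all short range interactions. The kernel $V_{ij}$ is real, symmetric and translationally invariant. With $\partial$ denoting a forward difference,
\begin{equation}
|V_{ij}|\le \frac{C}{\av{i-j}},\qquad
|\partial_iV_{ij}|\le \frac{C}{\av{i-j}^2},\qquad
|\partial_i\partial_jV_{ij}|\le \frac{C}{\av{i-j}^3}.
\label{smooth}
\end{equation}
Let $V(r)$ be the interaction between the first orbitals of two cells $r$ apart. We require $V(r)=\kappa/|r|+O(r^{-2})$ for $1\le|r|\le\sqrt L$, with $\kappa>0$. These conditions hold for the P-P-P model with the Ohno potential, on wrapping the chain around a cylinder. They also hold for the two-state model of \cite{lavrentiev} once its Coulomb tail is restored.

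$H$ is invariant under spin rotations, an inversion $\cI$ taking $x$ to $-x$, and a particle-hole transformation $\cJ$. The last acts within each cell, reverses the charge, and commutes with translations and spin rotations. On operators of odd charge, $\cJ^2=-1$ and $\cI\cJ=-\cJ\cI$. In the P-P-P model $\cJ$ sends $c^\dagger_{i\sigma}$ to $\zeta_i\sigma c_{i,-\sigma}$, where $\sigma=\pm1$ and $\zeta_i$ is the sublattice sign. The anticommutation holds in PPV and PPP because inversion exchanges the sublattices.

We assume the following along a sequence $L\to\infty$, with fixed $\gamma,\eta,Z_0>0$.

\medskip\noindent
{\bf (A)} $H$ has a unique ground state $\Omega$ in Fock space, with a gap of at least $\gamma$.

\medskip\noindent
Thus $\Omega$ is a half filled singlet. Quantum numbers are measured relative to it, and we put $\cH=H-E_0$. Let $\omega(k)$ be the lowest eigenvalue of $\cH$ with one extra electron and momentum $k$. By particle-hole symmetry the charge gap is
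\[
E_G=E(N+1)+E(N-1)-2E(N)=2\min_k\omega(k).
\]

\noindent
{\bf (B)} The minimum is at $k=0$. For $|k|\le\eta$, the next level of the same charge and momentum lies at least $\eta$ above $\omega(k)$. There is a local spin doublet $a_{x\sigma}$ of charge $+1$ such that $L^{-1/2}\sum_xe^{ikx}a_{x\uparrow}\Omega$ has weight $Z(k)$ on the level $\omega(k)$, with $Z=Z(0)\ge Z_0$.

\medskip\noindent
Usually $a_{x\sigma}$ simply creates an electron in the LUMO. A band edge at $k=\pi$ is treated identically, with a factor $(-1)^x$ included in $a_{x\sigma}$. By keeping its even or its odd part, we may suppose that $\cI a_x\cI^{-1}=\pm a_{-x}$. The band mass $m$ is defined by
\[
\frac1m=\limsup_{L\to\infty}\frac{2[\omega(k_1)-\omega(0)]}{k_1^2},\qquad k_1=\frac{2\pi}{L}.
\]
We show in \S 4.1 that this is finite. If it vanishes, any $m>0$ may be used.

The hole is created by $b_{y\sigma}=\cJ a_{y\sigma}\cJ^{-1}$. The singlet pair operator, and the zero momentum pair state with envelope $g$, are
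\begin{equation}
S(x,y)=\frac{a_{x\uparrow}b_{y\downarrow}-a_{x\downarrow}b_{y\uparrow}}{\sqrt2},\qquad
\Psi_g=\frac1{\sqrt L}\sum_{y,r}g(r)S(y+r,y)\Omega .
\label{pair}
\end{equation}
For triplets, $S$ is replaced by $a_{x\uparrow}b_{y\uparrow}$.

\medskip\noindent
{\bf Theorem.} {\em Assume (A) and (B). Put $\cR=m\kappa^2/4$ and fix $0<w<\min(\gamma,\eta)$. The following hold at zero momentum in each of the sectors $^1\bu$, $^1\ag$, $^3B_u^+$ and $^3A_g^-$.

(i) There is a constant $\nu$ such that, for every $n\ge1$ and all $L\ge L_0(n)$, at least $n$ spin multiplets have excitation energies
\begin{equation}
E_G-w<E<E_G-\frac{\cR}{(n+\nu)^2}.
\label{main}
\end{equation}

(ii) Let $\epsilon>0$. For all large $R$ and $L\ge L_0(R)$, there is a normalised $g$, supported in $R\le|r|\le2R$, such that $\sum|\av{E|\Psi_g}|^2\ge R^{-\epsilon}$. The sum is over the eigenstates with $E_G-w<E<E_G-\kappa/(4R)$.}

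\medskip
Part (i) is the Rydberg formula, as a bound, for the reduced mass $m/2$. Part (ii) shows that states below the threshold carry particle-hole amplitude at arbitrarily large separations.

\section{The Correlation Functions}

\subsection{Charge Fluctuations}

Let $Q_x$ be the sum of the $\rho_i$ in cell $x$. Its mean vanishes by translational invariance. For real $f$, put $F=\sum_xf_xQ_x$ and $\|\nabla f\|^2=\sum_x(f_{x+1}-f_x)^2$. The first estimate combines a complex gauge transformation \cite{ct,kt} with a doubling argument \cite{as}.

\medskip\noindent
{\bf Lemma 1.} {\em If $\|\nabla f\|$ is below a small constant, then $\|e^F\Omega\|\le2$, and $\|e^Fe^{-s\cH}e^{-F}\|\le e^s$ for $s\ge0$.}

\medskip\noindent
{\em Proof.} $F$ commutes with the Coulomb term, and $h_x$ commutes with $Q_x+Q_{x+1}$. The term of first order in $F$ in $e^F\cH e^{-F}$ is anti-Hermitian. The Hermitian part is therefore at least $\cH-C\|\nabla f\|^2$, which gives the second bound.

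This operator annihilates $\psi=e^F\Omega$, so $\av{\psi,\cH\psi}\le C\|\nabla f\|^2\|\psi\|^2$. By (A),
\[
(1-C\|\nabla f\|^2/\gamma)\,\|e^F\Omega\|^2\le\av{\Omega,\psi}^2=\|e^{F/2}\Omega\|^4 .
\]
Hence $u(\lambda)=\ln\|e^{\lambda F}\Omega\|^2$ obeys $u(\lambda)\le2u(\lambda/2)+C\lambda^2\|\nabla f\|^2$ for $\lambda\le1$. Iterating, and using $u'(0)=2\av F=0$, gives $u(1)\le2C\|\nabla f\|^2$. $\Box$

\medskip
There are two consequences. First, let $Q$ be an {\em interval charge}, that is, the sum of the $\rho_i$ over any interval of orbitals. Taking $f$ to be a small multiple, of either sign, of an indicator function gives
\begin{equation}
\|Q^j\Omega\|\le C_j ,
\label{moments}
\end{equation}
whatever the length of the interval.

Second, charge is not transferred over long distances. Let $O$ be a product of a bounded number of local operators, with charges $q_\alpha$ at $x_\alpha$, and put $f(O)=\sum q_\alpha f_{x_\alpha}$. Inserting factors $e^{F}e^{-F}$ gives
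\begin{equation}
|\av{O'\Omega,e^{-s\cH}O\Omega}|\le Ce^{s-f(O)+f(O')}.
\label{gauge}
\end{equation}
We shall take $f$ to be a tent of half-width $d$ and height $\theta\sqrt d$. This is allowed for a small constant $\theta$.

To pass from $e^{-s\cH}$ to a smooth function $\phi$ of compact support in $(0,\infty)$, we use the following. If $\cH'\ge0$ and $\psi,\psi'$ have bounded norms, then
\begin{equation}
\begin{split}
&|\av{\psi',e^{-s\cH'}\psi}|\le Ce^{2s-\theta\sqrt d}\quad(s=0,1,\dots)\\
&\qquad\Longrightarrow\quad
|\av{\psi',\phi(\cH')\psi}|\le C_nd^{-n}\quad\mbox{for all }n.
\end{split}
\label{cheb}
\end{equation}
Indeed, $\phi(-\ln z)$ is smooth on $[0,1]$. Its Chebyshev series, truncated at degree $j$, has error $O(j^{-2n})$, and the coefficients of the powers of $z$ have absolute sum $O(6^j)$. Now take $j=\lfloor\theta\sqrt d/8\rfloor$.

\subsection{The Exchange of Distant Charges}

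Write $\tau_t(A)=e^{itH}Ae^{-itH}$, and let all times be bounded by $T\ge1$. The electric field of the distant part of the chain is too large in operator norm for our purpose. We therefore estimate operators on a restricted class of states.

A {\em string} is a product of factors of three kinds: fermion operators, interval charges, and evolutions $e^{isH'}$ with $|s|\le T$. Here $H'$ is the sum of any subset of the $h_x$ and any real function of the $\rho_i$. Every string $Y$ satisfies
\begin{equation}
\|Y\Omega\|\le CT^C,
\label{string}
\end{equation}
where $C$ depends only on the number of factors. To see this, move the interval charges to the right. The commutator $[Q,H']$ is local at the two ends of the interval, so $[Q,e^{isH'}]$ is a time integral of strings containing no interval charge. Induction on the number of charges, (\ref{moments}) and H\"older's inequality give (\ref{string}).

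We write $X\prec\lambda^{-a}$ if, for all $\epsilon>0$ and all strings $Y,Y'$,
\[
\|YXY'\Omega\|\le CT^C\lambda^{-a+\epsilon},
\]
with $C$ depending on $\epsilon$ and the lengths of the strings. This relation survives multiplication by strings. If $X$ is a bounded combination of strings and $\|X\|\le C\lambda^{-a}$, then $X\prec\lambda^{-a}$. This follows by applying $\|Q\psi\|\le\|\psi\|^{1-1/j}\|Q^j\psi\|^{1/j}$, with $j$ large, to each charge in $Y$.

\medskip\noindent
{\bf Lemma 2.} {\em Let $A$ and $B$ be local operators of odd charges $q$ and $q'$, at cells $r$ apart. Then}
\begin{equation}
\tau_t(A)\tau_s(B)+e^{iqq'V(r)(t-s)}\,\tau_s(B)\tau_t(A)\prec\av r^{-2}.
\label{exchange}
\end{equation}

The phase is the lattice counterpart of Dollard's Coulomb phase \cite{dollard}. The proof splits the interaction by range and iterates, as in \cite{foss,matsuta,else}. Charge conservation and (\ref{string}) take the place of summability.

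\medskip\noindent
{\em Proof.} {\em Step 1.} We first show that, for local $A$ and {\em neutral} local $B$ a distance $d$ apart,
\begin{equation}
[A,\tau_t(B)]\prec\av d^{-2}.
\label{neutral}
\end{equation}
For $1\le\ell\le N/4$, multiply $V_{ij}$ by a smooth cut-off which is $1$ for $|i-j|\le\ell/2$ and $0$ for $|i-j|\ge\ell$. Call the resulting Hamiltonian $H^\ell$, its evolution $\tau^\ell$, and the discarded kernel $V^>$. Number the orbitals so that $B$ lies in the middle, and put $P_j=\rho_1+\dots+\rho_j$.

We use the Lieb-Robinson bound \cite{lr,hk,nsy} in the following form. Suppose that a Hamiltonian consists of even terms, each on a bounded number of orbitals and of diameter $O(\ell)$. Suppose also that the norms of the terms touching any orbital sum to at most $v$. Then its evolution satisfies $\|[A,B(t)]\|\le C\exp(Cv|t|-d/C\ell)$. For $H^\ell$ we have $v\le C\ln2\ell$. So for every $\epsilon>0$ and every $n$,
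\begin{equation}
[A,\tau^\ell_s(B)]\prec d^{-n}\qquad\mbox{if }d\ge C_\epsilon T\ell^{1+\epsilon}.
\label{cone}
\end{equation}
This also holds for $A=P_j$, with $d$ the distance from $j$ to $B$, because $P_j$ commutes with $B$ and its time derivative is local at the ends of the interval.

Let $D_\ell=\tau_t(B)-\tau_t^\ell(B)$. Since $\tau^\ell_s(B)$ commutes with the total charge, Duhamel's formula and a summation by parts give
\begin{equation}
D_\ell=\frac i2\int_0^t\!ds\sum_{j<N}\tau_{t-s}\Big(\big\{{\cal E}_j,[P_j,\tau^\ell_s(B)]\big\}\Big),
\qquad
{\cal E}_j=\sum_l(V^>_{jl}-V^>_{j+1,l})\rho_l .
\label{duhamel}
\end{equation}
Sum by parts again, in $l$. By (\ref{smooth}), ${\cal E}_j$ is a combination of interval charges whose coefficients have absolute sum $O(\ell^{-2})$. The commutators in (\ref{duhamel}) for which (\ref{cone}) applies have a sum $\prec1$. There are $O(T\ell^{1+\epsilon})$ others, each $\prec1$. Hence $D_\ell\prec\ell^{-1}$.

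We now use this to improve the estimate of those other terms. Define $\ell'\le\ell$ by $d=C_\epsilon T\ell'^{\,1+\epsilon}$. (If $\ell'<1$, then $d\le CT$ and the bounds which follow are trivial.) Since $\tau^\ell(B)=\tau^{\ell'}(B)+D_{\ell'}-D_\ell$, we obtain $[P_j,\tau_s^\ell(B)]\prec\av d^{-1}$. The whole sum of commutators is therefore $\prec1$, up to an arbitrarily small power of $\ell$, and $D_\ell\prec\ell^{-2}$. Writing $\tau(B)=\tau^{\ell'}(B)+D_{\ell'}$ gives (\ref{neutral}). By conjugation, the evolution in (\ref{neutral}) may act on $A$ instead.

{\em Step 2.} Let $A$ and $B$ be single fermion operators on distant orbitals $i$ and $j$, and let $s=0$. Let $h'$ be the sum of the $h_x$ acting on $j$. The commutator of the Coulomb term with $B$ is $(q'\sum_lV_{jl}\rho_l-V_{jj}/2)B$. Thus $H_1B=BH_2$, where
\[
H_2=H-h',\qquad H_1=H-h'-q'V_{ij}P_N-q'\Phi+V_{jj}/2,
\]
and $\Phi=\sum_l(V_{jl}-V_{ij})\rho_l$. It follows exactly that
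\begin{equation}
e^{itH_1}Ae^{-itH_1}\,B=-B\,e^{itH_2}Ae^{-itH_2}.
\label{intertwine}
\end{equation}
By (\ref{neutral}), $[h',\tau_s(A)]\prec r^{-2}$. Also $[\Phi,A]=0$, so
\[
[\Phi,\tau_s(A)]=-i\int_0^s\!ds'\sum_x\tau_{s'}\Big(\big[[h_x,\Phi],\tau_{s-s'}(A)\big]\Big).
\]
Each $[h_x,\Phi]$ is neutral and local, with norm $O(\av{x-x_j}^{-2})$, where $x_j$ is the cell containing $j$. As
\[
\sum_x\av{x-x_j}^{-2}\av{x-x_i}^{-2+\epsilon}\le Cr^{-2+\epsilon},
\]
we find $[\Phi,\tau_s(A)]\prec r^{-2}$. Duhamel's formula now shows that the evolved operators on the left and right of (\ref{intertwine}) are $e^{-iqq'V_{ij}t}\tau_t(A)$ and $\tau_t(A)$, up to errors $\prec r^{-2}$. Since $V_{ij}=V(r)+O(r^{-2})$, this is (\ref{exchange}).

General $s$ follows by conjugation. For general local operators, expand in monomials and exchange the factors one at a time. $\Box$

\subsection{The Particle-Hole Correlation Function}

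Let $\mu_k$ be the spectral measure of $\cH$ in the state $L^{-1/2}\sum_xe^{ikx}a_{x\uparrow}\Omega$. By symmetry $\mu_{-k}=\mu_k$, and the hole has the same measure. Define
\begin{equation}
\sigma_\phi(k)=\iint\phi(E+E')\,d\mu_k(E)\,d\mu_k(E').
\end{equation}
This acts on $g$ by multiplying its Fourier transform, while $V$ multiplies $g(r)$ by $V(r)$.

\medskip\noindent
{\bf Proposition.} {\em Assume (A), and let $\phi$ be smooth with compact support in $(0,\infty)$. For every $\epsilon>0$ and every $g$,}
\begin{equation}
\av{\Psi_g,\phi(\cH)\Psi_g}=\av{g,\sigma_\phi g}-\av{g,\sigma_{\phi'}Vg}
+O\Big(\sum_r\av r^{-2+\epsilon}|g(r)|^2\Big).
\label{wannier}
\end{equation}
{\em The constant depends on $\phi$ only through its support and finitely many derivatives.}

\medskip\noindent
{\em Proof.} Write $\phi(E)=\int\hat\phi(t)e^{-itE}dt$. As $\hat\phi$ decays rapidly, powers of $T$ are harmless. Put $S=S(x,y)$, $S'=S(x',y')$ and $M=\av{S'\Omega,\phi(\cH)S\Omega}$. Let
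\[
r=x-y,\quad r'=x'-y',\quad R=\max(\av r,\av{r'}),\quad d=\max(|x-x'|,|y-y'|).
\]
We compare $M$ with
\[
M_0=\Gamma_\phi(x'-x,y'-y)-V(r)\,\Gamma_{\phi'}(x'-x,y'-y),
\]
where $\Gamma_\phi(z,z')=\int\hat\phi(t)G_t(z)G_t(z')dt$ and $G_t(z)=\av{a^\dagger_{z\uparrow}\tau_{-t}(a_{0\uparrow})}$. Note that $\Gamma_\phi$ is a matrix element of $\phi(\cH\otimes1+1\otimes\cH)$. By (\ref{gauge}) and (\ref{cheb}), it decays faster than any power of $|z|+|z'|$.

{\em Nearby pairs, $d\le R^\epsilon$.} We may suppose that $R$ is large. The function $\av{S'^\dagger\tau_{-t}(S)}$ is a spin sum of terms $\av{b'^\dagger a'^\dagger\tau_{-t}(a)\tau_{-t}(b)}$, where primes mark operators at $x'$ and $y'$. Moving $b'^\dagger$ two places to the right by Lemma 2 turns such a term into
\[
e^{iV(r)t}\av{XY},\qquad X=a'^\dagger\tau_{-t}(a),\quad Y=b'^\dagger\tau_{-t}(b).
\]
The error is $O(T^CR^{-2+\epsilon})$, because all the relevant values of $V$ equal $V(r)+O(R^{-2+\epsilon})$.

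Both $X$ and $Y$ are neutral. The four phases from exchanging $X$ with $\tau_s(Y)$ therefore cancel, and $[X,\tau_s(Y)]\prec R^{-2+\epsilon}$. We convert this into clustering in the usual way \cite{hk}. Choose $W(s)$ so that $\int W(s)e^{isE}ds$ vanishes outside $(0,2R^2)$, equals $1$ on $[\gamma,R^2]$, and rises and falls smoothly on the scales $\gamma$ and $R^2$. Then $|W(s)|\le C_n\min(R^2,|s|^{-1}\av s^{-n})$, so every absolute moment of $W$ is $O(\ln R)$. By (A),
\[
\av{XY}-\av X\av Y=\int W(s)\av{[X,\tau_s(Y)]}\,ds+O\big(R^{-2}\|\cH Y\Omega\|\big).
\]
The commutator of $H$ with a local operator is a bounded combination of strings, by (\ref{smooth}) and summation by parts. Hence $\|\cH Y\Omega\|\le CT^C$.

The averages $\av X$ and $\av Y$ are diagonal in spin, with values $G_t(x'-x)$ and $G_t(y'-y)$. Expanding $e^{iVt}=1+iVt+O(t^2R^{-2})$ and integrating against $\hat\phi$ gives
\begin{equation}
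|M-M_0|\le CR^{-2+3\epsilon}.
\label{near}
\end{equation}

{\em Other pairs, $d>R^\epsilon$.} Suppose that $R=\av r$; the other case is symmetric. If $|x-x'|>R^\epsilon$, use in (\ref{gauge}) a positive tent of half-width $R^\epsilon$ centred on $x$. It vanishes at $y$ and $x'$, and its value at $y'$ only improves the bound. If instead $|y-y'|>R^\epsilon$, use a negative tent centred on $y$. In either case (\ref{cheb}) gives $|M|\le C_nR^{-n}$. For bounded $R$ this is trivial.

We also need decay in $d$, so that the sum around the ring is uniform in $L$. Since $\phi(-\cH)=0$,
\[
M=\int\hat\phi(t)\av{[S'^\dagger,\tau_{-t}(S)]}\,dt .
\]
For $d\ge10R$ the four exchange phases sum to $O(|t|R/d^2)$, so Lemma 2 gives $|M|\le CRd^{-7/4}$. We interpolate between the two bounds, and use the decay of $\Gamma$. For all $d>R^\epsilon$ the result is
\begin{equation}
|M-M_0|\le C_nR^{-n}d^{-3/2}.
\label{far}
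\end{equation}

Finally, sum over $y'$ at fixed $r$ and $r'$. The sum of $M_0$ is the kernel of $\sigma_\phi-\sigma_{\phi'}V$. By (\ref{near}) and (\ref{far}), the error kernel is $O(R^{-2+4\epsilon})$ for $|r-r'|\le2R^\epsilon$, and $O(R^{-n})$ otherwise. Its absolute row and column sums at $r$ are therefore $O(\av r^{-2+5\epsilon})$. The inequality $2|g(r)g(r')|\le|g(r)|^2+|g(r')|^2$ gives (\ref{wannier}), on renaming $\epsilon$. $\Box$

\section{The Low Energy Spectra}

\subsection{The Band Edge}

Let $\Lambda$ be minus the lattice Laplacian, with symbol $2-2\cos k$. The function $\sigma_\phi$ is even, and its Fourier coefficients decay rapidly, uniformly in $L$. Hence
\begin{equation}
\sigma_\phi=\sigma_\phi(0)+\beta_\phi\Lambda+O(\Lambda^2),\qquad|\beta_\phi|\le C .
\label{taylor}
\end{equation}
We filter the pair states in energy, as in \cite{haegeman,bdn}. Put $\xi=E-E_G$. Fix a smooth function $0\le\chi(\xi)\le1$, supported in $|\xi|<w$ and equal to $1$ near $\xi=0$. We have $E_G\ge2\gamma$. Also $E_G$ is bounded above, because $\cH c^\dagger\Omega$ and $\cH c\,\Omega$ have bounded norms. The estimates of \S 3 therefore apply uniformly to the functions used below.

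If $\phi$ is supported in $|\xi|<w$, then (B) gives
\[
\sigma_\phi(k)=Z(k)^2\phi(2\omega(k))\qquad(|k|\le\eta).
\]
By (\ref{taylor}), $\sigma_{\chi^2}\ge Z^2/2$ in a fixed neighbourhood of $k=0$. There,
\[
2\omega(k)-E_G=\frac{\sigma_{\xi\chi^2}(k)}{\sigma_{\chi^2}(k)}=\beta_L\Lambda+O(\Lambda^2),
\qquad\beta_L=\frac{\beta_{\xi\chi^2}}{Z^2}.
\]
Thus $\limsup\beta_L$ is finite, and it is the $1/m$ of \S 2.

Now take $\phi=(\xi+\delta)\chi^2$, with $0<\delta<1$. Then
\[
\sigma_\phi=Z^2(\delta+\beta_L\Lambda)+O(\delta\Lambda+\Lambda^2),\qquad\sigma_{\phi'}=Z^2+O(\Lambda).
\]
For $g$ supported in $1\le|r|\le\sqrt L$, the Proposition and the Cauchy-Schwarz inequality give
\begin{equation}
\begin{split}
Z^{-2}\av{\Psi_g,\phi(\cH)\Psi_g}\le{}&\av{g,(\beta_L\Lambda-\kappa/|r|+\delta)g}\\
&+C_0\big(\|\Lambda g\|^2+\delta^2\|g\|^2+\av{g,|r|^{-7/4}g}\big).
\end{split}
\label{form}
\end{equation}
Suppose that this is negative on an $n$-dimensional space of envelopes. The vectors $\chi(\cH-E_G)\Psi_g$ then span an $n$-dimensional space on which the mean energy is below $E_G-\delta$. By the variational principle, $\cH$ has at least $n$ eigenstates in $(E_G-w,E_G-\delta)$ with the symmetry of these vectors.

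\subsection{The Singlet Spectrum}

We compare (\ref{form}) with the one-body operator
\[
K=\Lambda/m-\kappa/r+A_0r^{-7/4}
\]
on the sites $r\ge r_0$, with $g(r_0-1)=0$.

\medskip\noindent
{\bf Lemma 3.} {\em For fixed $A_0\ge0$ and $r_0\ge1$, and for $0<\delta<1$, $K$ has at least $\sqrt{\cR/\delta}-C$ eigenvalues below $-\delta$.}

\medskip\noindent
{\em Proof.} Let $u(y)$ be smooth and compactly supported in $y>r_0$, and put $g(r)=\int_r^{r+1}u\,dy$. The inequalities of Jensen and Poincar\'e give $\av{g,\Lambda g}\le\int|u'|^2$ and
\[
\int_r^{r+1}(|u|^2-|u'|^2)\,dy\le|g(r)|^2\le\int_r^{r+1}|u|^2dy .
\]
Hence
\[
\av{g,(K+\delta)g}\le\int\Big[\Big(\frac1m+\frac{2\kappa}{y}\Big)|u'|^2
+\Big(\delta-\frac\kappa y+\frac{4A_0}{y^{7/4}}\Big)|u|^2\Big]dy .
\]
Substitute $y=s^2/(4m\kappa)$ and $u=\sqrt s\,v$. The right side is at most
\[
2\kappa\int\big[(1+U)|v_s|^2-(1-U-\alpha^2s^2)|v|^2\big]ds,
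\qquad U=Cs^{-3/2},\quad\alpha^2=\frac{\delta}{16\cR}.
\]
Restrict $v$ to the region where $U\le1/2$, and define $z$ by $dz=(1-U)ds$. As $U$ is integrable, the additive constant can be chosen, independently of $\delta$, so that $z^2\ge s^2/(1-U)$. The last expression is then at most
\[
2\kappa\int_{z_1}^\infty\big[|v_z|^2+(\alpha^2z^2-1)|v|^2\big]dz ,
\]
for some fixed $z_1>0$.

On $z>0$ the Dirichlet oscillator has eigenvalues $(4j-1)\alpha$, $j\ge1$. At least $1/(4\alpha)-1$ of them lie below $1$. Imposing a node at $z_1$ removes at most one, and the interval $(0,z_1)$ accounts for at most $z_1/\pi$. The form is therefore negative on a space of dimension at least $1/(4\alpha)-C=\sqrt{\cR/\delta}-C$. The map from $v$ to $g$ is injective on this space, since the form is strictly negative. $\Box$

\medskip
Put $A_0=C_0(1+2m^2\kappa^2)$ and $C_1=C_0\max(1,2m^2)$. Choose $r_0$ so large that $A_0r_0^{-3/4}\le\kappa$, that $\kappa/r_0\le1/(4C_1)$, and that $a_x$ and $b_y$ act on different orbitals when $|x-y|\ge r_0$.

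Impose the one further condition $g(r_0)=0$. Extending $g$ by zero then produces no boundary term in $\Lambda g$, and $\|\Lambda g\|\le m\|Kg\|+m\kappa\|g/r\|$. So the right side of (\ref{form}) is at most
\begin{equation}
\av{g,(K+C_1K^2+\delta+C_1\delta^2)g}+(\beta_L-1/m)\av{g,\Lambda g}.
\label{compare}
\end{equation}
We have $K\ge-1/(4C_1)$. For small $\delta$, the first term is therefore strictly negative on the span of the eigenfunctions of $K$ with eigenvalues below $-\delta-6C_1\delta^2$. By Lemma 3, allowing for the further condition, this provides a finite dimensional space of dimension at least $\sqrt{\cR/\delta}-\nu_0$, with $\nu_0$ independent of $\delta$. Strict negativity survives if these functions are cut off at a large, fixed $r$. It also survives the second term of (\ref{compare}) once $L$ is large.

Extend each $g$ to an even or an odd function of $r$. This merely doubles the right side of (\ref{form}). The relations $\cJ^2=-1$ and $\cI\cJ=-\cJ\cI$ give
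\[
\cJ S(x,y)\cJ^{-1}=-S(y,x),\qquad\cI S(x,y)\cI^{-1}=-S(-x,-y).
\]
Thus even envelopes give $^1\bu$ states and odd envelopes give $^1\ag$ states. Each sector contains at least $\sqrt{\cR/\delta}-\nu_0$ levels in $(E_G-w,E_G-\delta)$. Taking $\delta=\cR/(n+\nu)^2$, with $\nu\ge\nu_0$ large enough that $\delta$ is small for all $n$, proves (i) for the singlets.

For (ii), take $g$ normalised and proportional to $g_0(|r|/R)$, times ${\rm sgn}\,r$ in the odd case. Here $g_0$ is a fixed smooth function supported in $[1,2]$. Then $\|\Lambda g\|=O(R^{-2})$. With $\delta=\kappa/(4R)$ and $R$ large, (\ref{form}) gives
\[
\av{\Psi_g,\phi(\cH)\Psi_g}\le-Z_0^2\kappa/(8R).
\]
For $\phi_2=(\xi+\delta)^2\chi^2$ we have $\sigma_{\phi_2}=O(\delta^2+\Lambda)$ and $\sigma_{\phi_2'}=O(\delta+\Lambda)$. The Proposition then gives $\av{\Psi_g,\phi_2(\cH)\Psi_g}=O(R^{-2+\epsilon/2})$. Only the levels with $-w<\xi<-\delta$ contribute negatively to the average of $\phi$. By the Cauchy-Schwarz inequality, their total weight is at least a constant times $R^{-2}/R^{-2+\epsilon/2}$. This exceeds $R^{-\epsilon}$ for large $R$.

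\subsection{The Triplet Spectrum}

Spin entered the Proposition only through the averages $\av X$ and $\av Y$, which are diagonal in spin and independent of it. Thus (\ref{wannier}) holds unchanged for the pair operator $a_{x\uparrow}b_{y\uparrow}$. This operator transforms in the same way as $S$ under $\cI$, but with the opposite sign under $\cJ$. The same envelopes therefore give the triplet sectors in Table 1, which completes the proof of the Theorem.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
Envelope & Singlet & Triplet\\
\hline
Even & $^1\bu$ & $^3B_u^+$\\
\hline
Odd & $^1\ag$ & $^3A_g^-$\\
\hline
\end{tabular}
\caption{The symmetries of the pair states.}
\end{table}

\section{Discussion and Conclusions}

The calculation of Lavrentiev et al.\ \cite{lavrentiev} indicated that PPV has excitons of both singlet symmetries. With the Coulomb tail included, and given (A) and (B), the Theorem shows that the infinite chain has an infinite series of each, whatever the strength of the correlations. It applies equally to PPP. The absence of a $^1\ag$ exciton there, in the two-state model, thus cannot persist in the infinite chain with the tail restored, provided that (A) and (B) hold. The $n$th trial state extends over a distance of order $(n+\nu)^2/(m\kappa)$, which is consistent with oligomer calculations resolving only the first few families.

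Correlations enter $\cR$ only through the band mass. The weight $Z$ cancels, and $\kappa$ is not reduced by the polarisation of the chain. This agrees with the absence of long range screening in approximate treatments of isolated chains \cite{horst}. In physical units $\cR=13.6\,(m/2m_e)\,\varepsilon_r^{-2}$ eV, where $\varepsilon_r$ is whatever dielectric constant is put into the Ohno potential.

A soluble case shows that the assumptions can be met and that $\cR$ is optimal. Take the two-state model with one phenylene per cell and a positive semi-definite Coulomb kernel. Keep the HOMO-HOMO and LUMO-LUMO hybridisation, but omit the HOMO-LUMO hybridisation and the pair hopping. The numbers $N_e$ of electrons and $N_h$ of holes are then conserved, and $\cH\ge(\Delta/2-C)(N_e+N_h)$, where $\Delta$ is the HOMO-LUMO gap. For large $\Delta$, (A) and (B) hold, with a cosine band and $Z=1$. The neutral excitations below $E_G$ are those of a two-body problem with a Coulomb tail. The usual Weyl count gives $(1+o(1))\sqrt{\cR/\delta}$ levels per sector bound by more than $\delta$, so (\ref{main}) fails for any larger constant.

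The result has three limitations. First, (A) and (B) are the usual premises of effective mass theory \cite{sham}, but we have not proved them for the parameters of PPV. Second, the bound is one-sided and $\nu$ is not evaluated. It therefore does not replace a numerical value for the $1^1\bu$ binding energy. Third, a continuum of exciton pairs may overlap the threshold. In \cite{lavrentiev} twice the triplet energy is ca.\ 3.3 eV, only just above $E_G$. Where there is such an overlap, the count in (i) is no longer informative, and one expects the Rydberg levels to become resonances. Part (ii) still shows that the spectral weight of a widely separated pair extends below the threshold. Lattice relaxation and solvation by a three dimensional medium are not included.

In conclusion, we have derived the Wannier equation for a distant electron and hole from the many-electron Hamiltonian of a gapped polymer, with an error bound and with no small parameter. If the band edge is an isolated quasi-particle state, it follows that there are infinite series of singlet and triplet levels of both parities below the charge gap. Their binding energies are at least those of the Rydberg formula with a finite quantum defect.

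\end{document}
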